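\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gen}{\mathrm{genus}\,\Theta}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\bf e}}

\title{$p$-adic Siegel Eisenstein series attached to\\ positive definite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For quadratic forms of any rank $m$ and for any prime $p$, a $p$-adic limit of Siegel Eisenstein series of level prime to $p$ is identified with an explicit alternating sum of genus theta series. The identity is unconditional in degree at most $m+1$, and a necessary and sufficient condition is given in each higher degree. It holds in all degrees exactly when the $p$-adic zeta values at the odd integers greater than $1$ are non-zero.
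\end{abstract}

\section{Introduction}

Serre \cite{Serre} found that Eisenstein series of level one can converge $p$-adically to a classical modular form of level $p$. For the Siegel Eisenstein series $E_l^{(n)}$ of degree $n$ and weight $l$, such a limit is sometimes a genus theta series. This was shown by Nagaoka \cite{Na} in weight $1$, and by Katsurada and Nagaoka \cite{KN} in weight $2$. The latter identity reads
\begin{equation}\label{eq.KN}
\lim_{j\to\infty}E^{(n)}_{2+(p-1)p^{j-1}}=\gen^{(n)}(S^{(p)}),
\end{equation}
where $p$ is odd and $S^{(p)}$ is a positive definite quaternary form of level $p$ with $\det(2S^{(p)})=p^2$. It was first stated for all $n$. For $n\ge6$ the proof needs a further hypothesis, which regular primes satisfy \cite{KNc}.

B\"ocherer and Kikuta treated a general integral weight $k$ under the assumption $p>2k+1$. They expressed the limit as an explicit combination of genus theta series of level dividing $p$ when $p$ is regular \cite{BK1}, or when $n\le 2k+1$ \cite{BK2}. They also observed that regularity can be replaced by the non-vanishing of sufficiently many of the Kubota--Leopoldt values
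\[
\zeta_p(b):=L_p(b,\omega^{1-b})\qquad(b=3,5,7,\dots).
\]
Whether $p>2k+1$ is needed is left open in \cite[Remark 3.2]{BK2}. For odd $p$ and $n\le 2k-1$, B\"ocherer, Gunji and Kikuta \cite{BGK} identified the limit with an Eisenstein series of level $p$. For $p$-adic limits and families of Eisenstein series of other levels, see \cite{Ta,Kaw}.

In this paper we remove the lower bound for $p$, allow forms of odd rank and of arbitrary level away from $p$, and determine the exact condition for the identity in each degree.

Let $S$ be a positive definite even lattice of rank $m$. We assume:
\begin{itemize}
\item[(A)] the level of $S$ is not divisible by $p^2$, and $S\otimes\QQ_p$ is not a hyperbolic plane.
\end{itemize}
Let $\calg(S)$ be the finite set of classes of positive definite even lattices $L$ which are isometric to $S$ at every prime $q\ne p$ and whose level is not divisible by $p^2$. For such $L$, the $p$-part of the discriminant group is a quadratic space over $\FF_p$. If it has dimension $t$ and Witt index $w$, we put
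\[
\mu(L)=(-1)^w p^{w(t-w-1)}.
\]
Up to sign, this is the degree of the Steinberg representation of its orthogonal group. We define
\[
\Theta_p^{(n)}(S)=\Bigl(\sum_{L\in\calg(S)}\frac{\mu(L)}{\#O(L)}\,\theta^{(n)}(L)\Bigr)\Big/\Bigl(\sum_{L\in\calg(S)}\frac{\mu(L)}{\#O(L)}\Bigr).
\]
The prime-to-$p$ part of the discriminant form of $S$ gives Siegel Eisenstein series $E_l^{(n)}(S)$ of level prime to $p$ (\S\ref{sec.Eis}). They equal $E_l^{(n)}$ if the level of $S$ divides $p$. Let $\widetilde E^{(n)}(S)$ denote their $p$-adic limit as $l$ tends to $m/2$ in the sense of \S\ref{sec.padic}.

\begin{introthm}
Let $p$ be any prime number and let $S$ satisfy {\rm(A)}.
\begin{itemize}
\item[{\rm(1)}] If $n\le m+1$, then the limit exists and
\[
\widetilde E^{(n)}(S)=\Theta_p^{(n)}(S).
\]
\item[{\rm(2)}] For general $n$ the same holds if $\zeta_p(b)\ne0$ for all odd $b$ with $3\le b\le n-m+1$. When $n-m$ is odd, this condition is also necessary.
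\end{itemize}
\end{introthm}

Theorem \ref{th.main} gives the exact condition for even $n-m$ as well. It also shows that, if the condition fails, the sequence has no classical limit at all.

\begin{introcor}
{\rm(1)} If moreover $S\otimes\QQ_p$ is anisotropic, then $\widetilde E^{(n)}(S)=\gen^{(n)}(S)$ for $n\le m+1$, and for all $n$ if $p$ is regular.

{\rm(2)} The main theorems of \cite{BK1,BK2} hold without the assumption $p>2k+1$, and also for $p=2$.

{\rm(3)} The identity \eqref{eq.KN} holds for $n=7$ if and only if $\zeta_p(3)\neq0$. It holds for all $n$ if and only if $\zeta_p(b)\ne0$ for all odd $b\ge3$.
\end{introcor}

The last condition is the higher Leopoldt conjecture for $\QQ$ (cf.\ \cite[Remark 3.2]{BK1}). It is open for irregular primes, and we do not prove it. By (3), the unconditional statement in all degrees is equivalent to it.

The plan of the proof is taken from \cite{BK2}: compare the Fourier coefficients of rank $m$, and treat the difference as a $p$-adically singular form, as in \cite{BK0}. We carry out the second step after passing to the limit, so that no bound on $p$ is needed. For the converse we construct, in each rank $r\ge m+2$, a Fourier coefficient none of whose local factors vanishes in the limit.

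\medskip
\noindent{\sc Notation.}
From now on a lattice over $\ZZ$ or $\ZZ_q$ carries a non-degenerate quadratic form $Q$ with values in the base ring. We identify it with a half-integral matrix $L$, so that $Q(x)=L[x]={}^txLx$. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$, $d(L)=\det(2L)$ and $L_q=L\otimes\ZZ_q$, and call $L$ unimodular if $d(L)$ is a unit. The dual lattice is $L^\#$. The discriminant group $\cald(L)=L^\#/L$ carries the form $Q$ modulo integers, and the level is the least $N$ with $NQ=0$ on $\cald(L)$. We write $\Lambda_r^+$ for the set of positive definite $\ZZ$-lattices of rank $r\ge0$, and $H_a$ for the sum of $a$ copies of the hyperbolic plane $H$.

If $L$ has rank $2a$, we put $\xi_q(L)=1,-1,0$ according as $\QQ_q(\sqrt{(-1)^ad(L)})/\QQ_q$ is trivial, unramified or ramified. Over $\ZZ$, the character $\chi_L$ with $\chi_L(q)=\xi_q(L)$ has conductor dividing the level. A $\ZZ$-lattice of odd rank has level divisible by $4$.

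Dirichlet characters and their products are taken primitive. We denote by $\omega$ the Teichm\"uller character (of conductor $4$ if $p=2$), and put $\langle x\rangle=x/\omega(x)$. For $a\ge1$ we have
\begin{equation}\label{eq.KL}
L_p(1-a,\chi\omega^a)=(1-\chi(p)p^{a-1})L(1-a,\chi).
\end{equation}
Finally $\ee(x)=\exp(2\pi\sqrt{-1}x)$, and $\ee_q$ is the corresponding character of $\QQ_q/\ZZ_q=\ZZ[1/q]/\ZZ$.

\section{Siegel Eisenstein series and genus theta series}

We fix $p$ and $S\in\Lambda_m^+$ satisfying (A), with $m\geq1$, and put $k=m/2$.

\subsection{Siegel modular forms}

Let $\Gamma^{(n)}=Sp_n(\ZZ)$. Its subgroups $\Gamma_0^{(n)}(N)$ and $\Gamma_\infty^{(n)}$ are defined by $C\equiv0\bmod N$ and by $C=0$, where $(C\ D)$ is the lower half of the matrix. Our Eisenstein and theta series $F=\sum a(F,T)\ee(\tr(TZ))$ are compatible with the Siegel operator $\Phi$, and their coefficients are $GL_n(\ZZ)$-invariant. They are therefore determined by the coefficients at $T\bot0$ with $T\in\Lambda_r^+$, $0\le r\le n$. We denote these by $a(F,T)$ and often omit $n$. We put $\ord_p(F)=\inf_T\ord_p\,a(F,T)$.

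We need the following form of Katz's theorem on congruences between elliptic modular forms \cite{Katz}. For arbitrary $p$ and $N$ it is contained in \cite[Theorem 0.2]{DR}.

\begin{lemma}\label{lem.Katz}
Let $f_w\in M_w(\Gamma_1(N))_{\QQ}\otimes\QQ_p$ for finitely many integers $w\ge0$, and let $z\in\ZZ_p^\times$ satisfy $z\equiv1\bmod N\ZZ_p$. Then $\ord_p(\sum_w z^wf_w)=\ord_p(\sum_wf_w)$.
\end{lemma}

\subsection{Genus theta series}

For $L\in\Lambda_a^+$ let $\theta^{(n)}(L;Z)=\sum_{x\in M_{a,n}(\ZZ)}\ee(\tr(L[x]Z))$. Its mean over the genus of $L$, with weights $1/\#O(L)$, is $\gen^{(n)}(L)$. We write
\[
\Theta^*=\sum_{L\in\calg(S)}\frac{\mu(L)}{\#O(L)}\,\theta^{(n)}(L)
\]
for the numerator of $\Theta_p^{(n)}(S)$. We shall see that its constant term is non-zero. By Hilbert reciprocity and the Hasse principle, all $L\in\calg(S)$ span the same rational space.

\subsection{Siegel Eisenstein series}\label{sec.Eis}

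Choose a positive definite lattice $K$ with $\cald(K)$ anti-isometric to $\cald(S_p)$; it exists by \cite[Corollary 1.10.2]{Nik}. The graph of an anti-isometry defines a lattice $M\supset S\bot K$. Its discriminant form is the prime-to-$p$ part of $\cald(S)$, and
\[
M_q=S_q\bot K_q\qquad(q\ne p).
\]
Let $2h$ be the rank of $M$. The level of $K$ divides $p$, so $K$ has even rank. Put $\psi=\chi_K$. This is the Legendre symbol modulo $p$ if $p$ and $\ord_p\,d(S)$ are both odd, and it is trivial otherwise. We have $\psi(-1)=(-1)^{h-k}$.

For $\gamma\in\Gamma^{(n)}$ choose a branch of $\log\det(CZ+D)$, and write
\[
\theta^{(n)}(M;Z)=\det(CZ+D)^{-h}\theta_\gamma(\gamma Z).
\]
Let $c_\gamma$ be the constant term of $\theta_\gamma$. Following Siegel \cite{Si}, for $l\in h+2\ZZ$ with $l>n+1$ we define
\[
E_l^{(n)}(S;Z)=\sum_{\gamma\in\Gamma_\infty^{(n)}\backslash\Gamma^{(n)}}c_\gamma\det(CZ+D)^{-l}.
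\]
Each term is independent of the branch and of the representative, and the $c_\gamma$ are bounded. The sum is a modular form of weight $l$ with constant term $1$, and it has the level and the multiplier system of $\theta^{(n)}(M)$. The $c_\gamma$ are matrix coefficients of the Weil representation of $\cald(M)$, so the choice of $K$ plays no role. If the level of $S$ divides $p$, then $M$ is unimodular, $c_\gamma=1$, and $E_l^{(n)}(S)=E_l^{(n)}$.

\subsection{$p$-adic Siegel Eisenstein series}\label{sec.padic}

We call a positive integer $s$ \emph{admissible} if $\omega^s=\psi$. Then $(-1)^s=(-1)^{h-k}$, so $l=k+s$ lies in $h+2\ZZ$. We fix any sequence of admissible integers $s_j$ tending to $0$ in $\ZZ_p$, and put $k_j=k+s_j$. We set
\[
\widetilde E^{(n)}(S)=\lim_{j\to\infty}E_{k_j}^{(n)}(S)
\]
when the Fourier coefficients, which are rational by the proof of Proposition \ref{prop.FC}, converge $p$-adically and uniformly in $T$.

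\section{Main result}

\subsection{Statement of the main theorem}

For an integer $a$, let $(\mathrm C_a)$ be the conjunction of the following two conditions.
\begin{itemize}
\item[(i)] $\zeta_p(b)\ne0$ for every odd $b$ with $3\le b\le a$.
\item[(ii)] If $a=2i$ is even and positive, then for every real character $\chi$ with $\chi(-1)=(-1)^i$ the quotient
\[
L_p(1+i-s,\chi\omega^{-i})\big/L_p(1+2i-2s,\omega^{-2i})
\]
has no pole at $s=0$.
\end{itemize}
This depends only on $p$ and $a$, and is empty for $a\le1$. Condition (ii) holds whenever $\zeta_p(a+1)\ne0$.

\begin{theorem}\label{th.main}
Let $p$ be a prime number and let $S\in\Lambda_m^+$ satisfy {\rm(A)}. For each $n\ge1$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\widetilde E^{(n)}(S)$ exists and equals $\Theta_p^{(n)}(S)$.
\item[{\rm(b)}] $E_{k_j}^{(n)}(S)$ converges coefficientwise to the Fourier expansion of a Siegel modular form of integral or half-integral weight on a congruence subgroup.
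\item[{\rm(c)}] $(\mathrm C_{n-m})$ holds.
\end{itemize}
In this case there is a constant $C$ such that, for all large $j$,
\[
\ord_p\bigl(E_{k_j}^{(n)}(S)-\Theta_p^{(n)}(S)\bigr)\ge\ord_p(s_j)-C.
\]
\end{theorem}

\subsection{Case $\boldsymbol{n\le m}$}

\begin{theorem}\label{th.low}
The constant term of $\Theta^*$ is non-zero, and $\widetilde E^{(n)}(S)=\Theta_p^{(n)}(S)$ for $n\le m$.
\end{theorem}

We compute both sides in rank $m$, and then descend to the lower ranks.

\subsubsection{Computation of $\boldsymbol{a(\widetilde E(S),T)}$}

For $R\in\Sym_r(\QQ/\ZZ)$ let $\nu(R)$ be the product of the denominators of its elementary divisors. Let $G_L(R)$ be the mean value of $\ee(-\tr(L[x]R))$ over $x\in L^r$. For $\ZZ_q$-lattices $L$ and $T$, with $T$ of rank $r$, put
\[
A_q(L,T;X)=\sum_{R\in\Sym_r(\QQ_q/\ZZ_q)}G_L(R)\,\ee_q(\tr(TR))\,X^{\ord_q\nu(R)}.
\]
Let $\Omega$ be the $GL_r(\ZZ_q)$-orbit of $T$. It is open in the compact group of half-integral matrices. The local density is
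\[
\alpha_q(L,T)=\mathrm{vol}\{x\in L^r\mid L[x]\in\Omega\}/\mathrm{vol}(\Omega),
\]
where both Haar measures have total mass one. If $L$ has rank $r$, let $N_q(L,T)$ be the number of lattices in $T\otimes\QQ_q$ which contain $T$ and are isometric to $L$. We collect some standard facts.

\begin{lemma}\label{lem.local}
Let $U$ be a unimodular $\ZZ_q$-lattice.
\begin{itemize}
\item[{\rm(1)}] $A_q(L,T;X)\in\ZZ[1/q][X]$, and $A_q(L,T;1)=\alpha_q(L,T)$.
\item[{\rm(2)}] If $U$ has rank $2a$, then $A_q(L\bot U,T;X)=A_q(L,T;\xi_q(U)q^{-a}X)$.
\item[{\rm(3)}] $\alpha_q(U\bot L,U\bot T)=\alpha_q(U\bot L,U)\,\alpha_q(L,T)$.
\item[{\rm(4)}] If $L$ has rank $r$, then $\alpha_q(L,T)=\alpha_q(L,L)\,|d(T)/d(L)|_q^{-1/2}N_q(L,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Each coefficient of $A_q$ is a finite $\ZZ[1/q]$-linear combination of roots of unity. It is Galois invariant, since the Galois group acts by multiplying $R$ by units. It depends only on $\Omega$, so $\ee_q(\tr(TR))$ may be replaced by its mean over $\Omega$. As $\Omega$ is open and compact, this mean vanishes for all but finitely many $R$. Fourier inversion gives the value at $X=1$.

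(2) We have $G_{L\bot U}=G_LG_U$ and $G_U(R)=(\xi_q(U)q^{-a})^{\ord_q\nu(R)}$. The latter follows by splitting $U$ into planes and $R$ into Jordan blocks.

(3) By Witt cancellation, every copy of $U$ in $U\bot L$ has complement isometric to $L$; cf.\ \cite[Chapter 5]{Ki2}.

(4) This is the case of equal ranks in Kitaoka's expression of $\alpha_q$ by primitive densities \cite{Ki1}.
\end{proof}

For $L=0$ we obtain the Siegel series. It has the form
\begin{equation}\label{eq.Siegel}
A_q(0,T;X)=F_q(T,X)\,\frac{(1-X)\prod_{i=1}^{[r/2]}(1-q^{2i}X^2)}{1-\xi_q(T)q^{r/2}X},
\end{equation}
where the denominator is omitted for odd $r$, and $F_q(T,X)\in1+X\ZZ[X]$. Katsurada's functional equation \cite[Theorem 3.2]{K99} states that
\begin{equation}\label{eq.FE}
F_q(T,X)=\pm(q^{(r+1)/2}X)^eF_q(T,q^{-r-1}X^{-1}).
\end{equation}
For odd $r$ we have $e=\ord_q(d(T)/2)$. For even $r$ the sign is $+$, and $e$ is the even integer $\ord_q(d(T)/\mathfrak d)$, where $\mathfrak d$ is the discriminant of $\QQ_q(\sqrt{(-1)^{r/2}d(T)})$. In particular $F_q$ has degree $e$.

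Now let $T\in\Lambda_r^+$ and $l=k+s$, where $s$ is admissible and $l>\max(h,r+2)$. If $m-r$ is even, let $\phi_T$ be the character of $\QQ(\sqrt{(-1)^{(m-r)/2}d(S)d(T)})$. \emph{In all formulas, a factor containing $\phi_T$ is replaced by $1$ when $m-r$ is odd, and a factor containing $\chi_S$ is replaced by $1$ when $m$ is odd.} Put $I_r=\{i\mid 1\le i\le r,\ i\equiv m\bmod2\}$ and
\[
\call=\frac{L(l-r/2,\psi\phi_T)}{L(l,\psi\chi_S)\prod_{i\in I_r}\zeta(2l-i)}=\prod_q\call_q.
\]
Here $\psi\chi_S=\chi_M$, and $\psi\phi_T$ is the character of $\QQ(\sqrt{(-1)^{h-r/2}d(M)d(T)})$. For $q\ne p$ define
\begin{equation}\label{eq.P}
P_q(T,X)=\frac{A_q(S,T;X)\,(1-\phi_T(q)q^{r/2-k}X)}{(1-\chi_S(q)q^{-k}X)\prod_{i\in I_r}(1-q^{i-m}X^2)}.
\end{equation}
Since $\psi(q)q^{-s}=\langle q\rangle^{-s}$, Lemma \ref{lem.local} (2) with $U=K_q$ gives
\begin{equation}\label{eq.away}
A_q(M,T;q^{h-l})=\call_q\,P_q(T,\langle q\rangle^{-s})\qquad(q\ne p).
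\end{equation}

Let $f_T$ be the conductor of $\psi\phi_T$ if $m-r$ is even, and $f_T=2$ otherwise. Let $f_0$ be this number for $r=0$; it is prime to $p$. We write
\[
d(T)/f_T=p^{e_T}\delta_T,\qquad \ord_p(\delta_T)=0.
\]

\begin{lemma}\label{lem.good}
\begin{itemize}
\item[{\rm(1)}] If $q\nmid p\,d(S)$, then $P_q(T,X)\in\ZZ[1/q][X]$, and for even $m$ it equals $F_q(T,\chi_S(q)q^{-k}X)$. For almost all $q$ it equals $1$.
\item[{\rm(2)}] We have $A_p(M,T;p^{h-l})=\pm\call_p\,p^{-e_T(l-(r+1)/2)}u$ with an integer $u\equiv1\bmod p^{[l]-r-1}$. The sign is independent of $l$, and it is $+$ if $m-r$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\nmid d(M)$, that is, $q=p$ or $q\nmid d(S)$. If $m$ is even, Lemma \ref{lem.local} (2) and \eqref{eq.Siegel} give
\[
A_q(M,T;q^{h-l})=\call_q\,F_q(T,\chi_M(q)q^{-l}).
\]
If $m$ is odd, then $q$ is odd and $M_q\cong H_{h-1/2}\bot(-\epsilon)$ for a unit $\epsilon$. By Lemma \ref{lem.local} (3),
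\[
\alpha_q(H_{l+1/2},\epsilon\bot T)=(1-q^{-l-1/2})\,\alpha_q(M\bot H_{l-h},T).
\]
For odd $r$ we have $\xi_q(\epsilon\bot T)=(\psi\phi_T)(q)$. Hence \eqref{eq.Siegel} gives
\[
A_q(M,T;q^{h-l})=\call_q\,F_q(\epsilon\bot T,q^{-l-1/2}).
\]
These identities hold for infinitely many $l$, so (1) follows from \eqref{eq.away}. For (2) we take $q=p$ and apply \eqref{eq.FE} to $T$ or to $\epsilon\bot T$. In both cases the exponent is $e_T$, and the rank is even exactly when $m-r$ is even.
\end{proof}

We introduce the $p$-adic meromorphic functions
\begin{align*}
Y_T(s)&=L_p(1-k+r/2-s,\phi_T\omega^{k-r/2}),\\
Z_r(s)&=L_p(1-k-s,\chi_S\omega^k)\prod_{i\in I_r}L_p(1-m+i-2s,\omega^{m-i}).
\end{align*}

\begin{proposition}\label{prop.FC}
For $T\in\Lambda_r^+$ we have
\[
a(E_l(S),T)=u\,W_T(s)\frac{Y_T(s)}{Z_r(s)},\qquad u\in1+p^{[l]-r-1}\ZZ_p,
\]
where
\begin{align*}
W_T(s)&=c(T)\,\psi(f_0\delta_T)\langle f_0\delta_T\rangle^s\prod_{q\ne p}P_q(T,\langle q\rangle^{-s}),\\
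c(T)&=\pm2^{[k]-[k-r/2]}d(M)^{-r/2}f_0^{k-1/2}\delta_T^{k-(r+1)/2}\in\QQ^\times.
\end{align*}
The sign is independent of $l$. If $m-r$ is even, it is the same for all $T\in\Lambda_r^+$.
\end{proposition}

\begin{proof}
The cosets in $\Gamma_\infty^{(n)}\backslash\Gamma^{(n)}$ with $\mathrm{rank}\,C=r$ are parametrized by a primitive $B\in M_{n,r}(\ZZ)$ modulo $GL_r(\ZZ)$ and by $R\in\Sym_r(\QQ)$. We have $\det(CZ+D)=\pm\nu(R)\det(Z[B]+R)$; see \cite{Ma}. Poisson summation gives
\[
c_\gamma\det(CZ+D)^{-h}=d(M)^{-r/2}G_M(R)\det\bigl(-\sqrt{-1}(Z[B]+R)\bigr)^{-h}.
\]
Put $v(i)=2\pi^{i/2}/\Gamma(i/2)$ and $V=\prod_{i=2l-r+1}^{2l}v(i)$. The Lipschitz--Siegel formula \cite{Si,Ma} reads
\[
\sum_{R\in\Sym_r(\ZZ)}\det\bigl(-\sqrt{-1}(Z'+R)\bigr)^{-l}=V\sum_{T\in\Lambda_r^+}d(T)^{l-(r+1)/2}\ee(\tr(TZ')).
\]
Therefore
\begin{equation}\label{eq.FC}
a(E_l(S),T)=(-1)^{r(l-h)/2}\,V\,d(M)^{-r/2}d(T)^{l-(r+1)/2}\prod_qA_q(M,T;q^{h-l}).
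\end{equation}

For even $a>0$, let $\chi$ be a real character of conductor $f$ with $\chi(-1)=(-1)^{a/2}$, and put $\sigma(a)=1$. For odd $a>0$, put $f=2$ and $\sigma(a)=(-1)^{(a^2-1)/8}$, and omit the factors containing $\chi$. The functional equations of $\zeta$ and of $L(\cdot,\chi)$, together with $v(i)v(i+1)=2(2\pi)^i/\Gamma(i)$, give
\[
\frac{L(\frac a2,\chi)\prod_{0<2i<a}\zeta(2i)}{v(1)\cdots v(a)}
=\frac{\sigma(a)}{2^{[a/2]+1}f^{(a-1)/2}}\,L(1-\tfrac a2,\chi)\prod_{0<2i<a}\zeta(1-2i).
\]
We divide the case $a=2l-r$, $\chi=\psi\phi_T$ by the case $a=2l$, $\chi=\psi\chi_S$, and obtain
\[
V\call=\frac{\sigma(2l-r)}{\sigma(2l)}\cdot\frac{2^{[k]-[k-r/2]}f_0^{l-1/2}}{f_T^{l-(r+1)/2}}\cdot
\frac{L(1-l+r/2,\psi\phi_T)}{L(1-l,\psi\chi_S)\prod_{i\in I_r}\zeta(1-2l+i)}.
\]
By \eqref{eq.KL} and $\omega^s=\psi$, the last quotient is $Y_T(s)/Z_r(s)$ up to a factor in $1+p^{[l]-r-1}\ZZ_p$. Since $\sigma(a+4)=(-1)^a\sigma(a)$, the sign $(-1)^{r(l-h)/2}\sigma(2l-r)/\sigma(2l)$ is independent of $l$. We insert \eqref{eq.away} and Lemma \ref{lem.good} (2) into \eqref{eq.FC}, and the formula follows.

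Finally, $f_0^{k-1/2}\in d(M)^{(m-1)/2}\QQ$ and $\delta_T^{k-(r+1)/2}\in d(M)^{(m-r-1)/2}\QQ$. Hence $c(T)$ is rational.
\end{proof}

We call a family of power series $\varphi_T(s)$ \emph{bounded} if there is $c\geq0$ such that $p^c\varphi_T(p^cs)\in\ZZ_p[\![s]\!]$ for all $T$. Then $\ord_p(\varphi_T(s)-\varphi_T(0))\ge\ord_p(s)-2c$ for all $T$, as soon as $\ord_p(s)>c$. A finite set of functions analytic at $0$ is bounded. Boundedness is preserved by products, and by division by $s$ when all members vanish at $0$.

\begin{lemma}\label{lem.bounded}
Fix $r$, and let $T$ run over $\Lambda_r^+$.
\begin{itemize}
\item[{\rm(1)}] Each $P_q(T,X)$ is regular at $X=1$, and the $W_T$ form a bounded family.
\item[{\rm(2)}] If $r=m$ and $\phi_T=1$, then $Y_T(s)=L_p(1-s,1)$ has a simple pole at $0$. The other $Y_T$ form a bounded family.
\item[{\rm(3)}] The order of $Z_r$ at $s=0$ is $0$ if $r<m$. For $r\ge m$ it is
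\[
-1+\sum_{\substack{3\le b\le r-m+1\\ b\ \mathrm{odd}}}\ord_{x=b}\,L_p(x,\omega^{1-b}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The valuation of $c(T)$ is independent of $T$, and $\langle x\rangle^s\in\ZZ_p[\![s]\!]$ for $x\in\ZZ_p^\times$. By Lemma \ref{lem.good} (1), the product over $q\nmid p\,d(S)$ lies in $\ZZ_p[\![s]\!]$. For each of the finitely many other $q\neq p$, the numerator of \eqref{eq.P} lies in $\ZZ_p[X]$ and the denominator is independent of $T$. The denominator is non-zero at $X=1$ if $r<m$, and has a simple zero there if $r\ge m$. As $\log_pq\ne0$, it is enough to show that the numerator vanishes at $X=1$ for $r\ge m$. This is clear if $\alpha_q(S,T)=0$. Otherwise $S_q$ represents $T$, so that $r=m$ and $\phi_T(q)=1$, and the second factor vanishes.

(2) By Iwasawa's construction \cite[Theorem 7.10]{Wa}, we have $Y_T\in\ZZ_p[\![s]\!]$ unless $\phi_T\omega^{k-r/2}$ is trivial, or $p=2$ and it is the character of $\QQ(\sqrt2)$. This leaves at most two functions. The only pole of a Kubota--Leopoldt function is the simple pole of $L_p(x,1)$ at $x=1$.

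(3) By \eqref{eq.KL}, the factors with $i<m$ are finite and non-zero at $0$. So is the first factor, unless $k=1$ and $\chi_S(p)=1$, which (A) excludes. The factor with $i=m$ has a simple pole. The remaining factors correspond to $b=i-m+1$.
\end{proof}

For $T\in\Lambda_m^+$ put $N(T)=\prod_{q\ne p}N_q(S,T)$. If $\phi_T=1$, almost all factors are $1$. If $\phi_T\ne1$, some factor vanishes and $N(T)=0$.

\begin{proposition}\label{prop.limit}
For $r\le m$ the limit $\widetilde a(T)=\lim_ja(E_{k_j}(S),T)$ exists uniformly in $T\in\Lambda_r^+$. We have $\widetilde a(S)\ne0$ and
\[
\widetilde a(T)=\widetilde a(S)N(T)\qquad(T\in\Lambda_m^+).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem.bounded}, the family $W_TY_T/Z_r$ is bounded for $r\le m$. This gives uniform convergence. Let $r=m$. If $\phi_T\ne1$, then $Y_T/Z_m$ vanishes at $0$, so $\widetilde a(T)=0=N(T)$.

Now consider those $T$ with $\phi_T=1$, among which is $S$. For them $Y_T/Z_m$ is one and the same function, and it is non-zero at $0$. Also $\delta_T$ is the prime-to-$p$ part of $d(T)$, and $\delta_T/\delta_S$ is a square. By \eqref{eq.P}, $P_q(T,1)$ is $\alpha_q(S,T)$ times a non-zero constant independent of $T$. Hence $\widetilde a(S)\ne0$, and Lemma \ref{lem.local} (4) gives
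\[
\frac{\widetilde a(T)}{\widetilde a(S)}=\Bigl(\frac{\delta_T}{\delta_S}\Bigr)^{-1/2}\prod_{q\ne p}\frac{\alpha_q(S,T)}{\alpha_q(S,S)}=N(T).\qedhere
\]
\end{proof}

\subsubsection{Computation of $\boldsymbol{a(\Theta^*,T)}$}

A subgroup on which $Q$ vanishes is called isotropic. In a non-degenerate quadratic space over $\FF_p$ of dimension $t$ and Witt index $w$, the number of isotropic subspaces of dimension $a$ is
\begin{equation}\label{eq.count}
\binom wa_{\!p}\ \prod_{i=0}^{a-1}(1+p^{t-w-1-i}),
\end{equation}
where $\binom wa_{\!p}$ is the Gaussian binomial coefficient. We define $\mu(L)$ for a $\ZZ_p$-lattice as in the Introduction if its level divides $p$, and put $\mu(L)=0$ otherwise. The next lemma is an instance of M\"obius inversion.

\begin{lemma}\label{lem.mobius}
For every lattice $T$ of rank $m$ in $S\otimes\QQ_p$, we have $\sum_{L\supset T}\mu(L)=1$.
\end{lemma}

\begin{proof}
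For an $\FF_p$-vector space $U$ of dimension $a$, put $\varepsilon(U)=(-1)^ap^{a(a-1)/2}$. The sum of $\varepsilon$ over all quotients of a non-zero space is $0$. Let $\mu'(L)=\sum_U\varepsilon(U)$, where $U$ runs over the isotropic subgroups of $\cald(L)$ killed by $p$. These correspond to the lattices $L'$ with $pL'\subset L\subset L'$. Hence
\[
\sum_{L\supset T}\mu'(L)=\sum_{L'\supset T}\ \sum_{T+pL'\subset L\subset L'}\varepsilon(L'/L)=1,
\]
since only $L'=T$ contributes. It remains to prove $\mu'=\mu$.

Put $\cald=\cald(L)$ and $\cald_0=\{x\in\cald\mid px=0,\ pQ(x)=0\}$. This is a subgroup containing all the groups $U$. Suppose first that $\cald=\cald_0$, and put $y=p^{t-w-1}$. By \eqref{eq.count},
\[
\mu'(L)=\sum_{a=0}^w\binom wa_{\!p}\prod_{i=0}^{a-1}(-y-p^i)=(-y)^w=\mu(L).
\]
Here we used the identity $X^w=\sum_a\binom wa_{\!p}\prod_{i<a}(X-p^i)$, which follows by counting linear maps from $\FF_p^w$ according to their rank.

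Suppose next that $\cald\ne\cald_0$, so that $\mu(L)=0$. We claim that some non-zero $x\in\cald_0$ satisfies $Q(x)=0$ and $(x,\cald_0)=0$. Assume the contrary. Let $\cald_1$ be a complement to the radical of the bilinear form in $\cald_0$, and write $\cald=\cald_1\bot\cald_2$. Then $\cald_0\cap\cald_2$ is that radical. So $\cald_2$ has no isotropic element of order $p$, and hence no non-zero isotropic element.

The lattice $L\bot(-S_p)$ spans a hyperbolic space. All maximal lattices in a space are isometric \cite[91:2]{OM}, so it lies in a unimodular lattice. This gives an isotropic subgroup $J=J^\perp$ of $\cald_1\bot\cald_2\bot\cald(-S_p)$. An element of $\cald_2$ orthogonal to the projection of $J$ lies in $J$, and is therefore $0$. Thus $J$ projects onto $\cald_2$. As $pQ$ vanishes on $J$, $\cald_1$ and $\cald(-S_p)$, it vanishes on $\cald_2$ and hence on $\cald$. Then $p\cald=0$ and $\cald=\cald_0$. This contradiction proves the claim.

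Now group the $U$ according to $U'=U+\FF_px$. If $\dim U'=a$, the group consists of $U'$ and of its $p^{a-1}$ hyperplanes not containing $x$. Their contributions cancel, so $\mu'(L)=0$.
\end{proof}

\begin{proposition}\label{prop.theta}
For $T\in\Lambda_m^+$ we have $a(\Theta^*,T)=N(T)$.
\end{proposition}

\begin{proof}
The quotient $a(\theta(L),T)/\#O(L)$ counts the lattices in $T\otimes\QQ$ which contain $T$ and are isometric to $L$. These can be chosen prime by prime, so
\[
a(\Theta^*,T)=N(T)\sum_{L\supset T_p}\mu(L).
\]
If $N(T)\ne0$, then $S$ and $T$ span isometric spaces at all places other than $p$. Their determinants then agree modulo rational squares, and by Hilbert reciprocity the spaces are also isometric at $p$. Now Lemma \ref{lem.mobius} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.low}]
For $T$ of rank at most $m$, put
\[
\Delta(T)=\widetilde a(T)-\widetilde a(S)\,a(\Theta^*,T).
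\]
By Propositions \ref{prop.limit} and \ref{prop.theta}, $\Delta$ vanishes in rank $m$. Suppose that $\Delta\neq0$. Let $r<m$ be the largest rank in which it does not vanish, and choose $T\in\Lambda_r^+$ with $\Delta(T)\ne0$ and $d(T)$ minimal.

For a modular form $F$ of degree $r+1$, the coefficient of $\ee(\tr(TZ_1))$ in $F(Z_1\bot\tau)$ is an elliptic modular form of the same weight and level, namely
\[
F_T(\tau)=\sum_{t\ge0}\sum_{y\in\ZZ^r}a\left(F,\begin{pmatrix}T&y/2\\{}^ty/2&t\end{pmatrix}\right)\ee(t\tau).
\]
Put $f_j=(E^{(r+1)}_{k_j}(S))_T$ and $g=\widetilde a(S)\Theta^*_T$. By the choice of $r$, only matrices of rank $r$ contribute to $\lim(f_j-g)$. Such a matrix has $y=2Tx$ and $t=T[x]$ with $x\in\QQ^r$, and its non-degenerate part is the lattice $\ZZ^r+\ZZ x$ with the form $T$. If $x\notin\ZZ^r$, this lattice has smaller determinant than $T$ and does not contribute. Hence, uniformly,
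\[
f_j-g\longrightarrow\Delta(T)\,\theta,\qquad\theta=\theta^{(1)}(T).
\]
All these series have $p$-adically bounded coefficients, so
\[
f_j^2-2f_jg+g^2-\Delta(T)^2\theta^2\longrightarrow0.
\]
The four terms have the integral weights $m+2s_j$, $m+s_j$, $m$ and $r$. They belong to one group $\Gamma_1(N)$, because their multipliers are those of finitely many theta series of even rank. Lemma \ref{lem.Katz} with $z=1+4pN$ gives
\[
z^{m+2s_j}f_j^2-2z^{m+s_j}f_jg+z^mg^2-z^r\Delta(T)^2\theta^2\longrightarrow0.
\]
Since $z^{s_j}\to1$, we obtain $(z^m-z^r)\Delta(T)^2\theta^2=0$, a contradiction.

Thus $\Delta=0$. In rank $0$ this says that the constant term of $\Theta^*$ is $\widetilde a(S)^{-1}$, and the theorem follows.
\end{proof}

\subsection{General case}

The coefficients of $\Theta_p^{(n)}(S)$ of rank greater than $m$ vanish. We have to decide when those of $E^{(n)}_{k_j}(S)$ tend to $0$. The following proposition shows that the local factors cannot bring this about.

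\begin{proposition}\label{prop.nonvanishing}
Let $r\ge m+2$. If $r-m$ is even, let $\chi$ be a real character with $\chi(-1)=(-1)^{(r-m)/2}$. Then there is $T\in\Lambda_r^+$ with $W_T(0)\ne0$, and with $\phi_T=\chi$ if $r-m$ is even.
\end{proposition}

\begin{proof}
Write $r=2a+r_0$ with $r_0\in\{1,2\}$, so that $2a\ge m$. Choose a $\ZZ$-lattice $T_0$ of rank $r_0$ such that $d(H_a\bot T_0)$ is positive. If $r-m$ is even, we require this determinant to lie in the square class of $d(S)$ times the conductor of $\chi$. If $r_0=2$, we may also arrange that $-d(T_0)$ is $1$ or a fundamental discriminant.

As $r\ge3$, both Hasse invariants occur over $\QQ_p$ with any given determinant. So there is a positive definite rational space which is isometric to $H_a\bot T_0$ over $\QQ_q$ for all $q\ne p$ \cite[72:1]{OM}. In it we choose a lattice $T$ with $T_q\cong(H_a\bot T_0)_q$ for all $q\ne p$. We must show that $P_q(T,1)\ne0$ for these $q$.

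Suppose that $2a=m$ and $q\nmid d(S)$. Then $r_0=2$, the polynomial $F_q(T,X)$ has degree $0$, and $P_q=1$ by Lemma \ref{lem.good} (1).

Suppose from now on that $2a>m$ or $q\mid d(S)$. By \eqref{eq.P}, it is enough to show that $A_q(S,T;X)$ has at most a simple zero at $X=1$. We apply Lemma \ref{lem.local} (1)--(3) repeatedly at $X=q^{-c}$, for all large $c$, and get
\begin{equation}\label{eq.split}
A_q(S,T;X)=A_q(S,T_0;q^aX)\prod_{i=0}^{a-1}A_q(S,H;q^iX).
\end{equation}
Let $m'$ be the dimension of $S/qS$ modulo the isotropic vectors in its radical. By Hensel's lemma, $\alpha_q(L,H)$ is $q^{1-\mathrm{rank}\,L}$ times the number of isotropic vectors of $L/qL$ outside the radical. Taking $L=S\bot H_c$, we find
\[
A_q(S,H;X)=\begin{cases}1-q^{1-m'}X^2&\text{if $m'$ is odd},\\
(1\mp q^{-m'/2}X)(1\pm q^{1-m'/2}X)&\text{if $m'$ is even}.\end{cases}
\]
This polynomial has exactly one positive root, and that root is simple. So the product over $i$ in \eqref{eq.split} has at most a simple zero at $X=1$.

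It remains to consider the finite sum
\[
A_q(S,T_0;q^a)=1+\sum_{R\ne0}\nu(R)^aG_S(R)\,\ee_q(\tr(T_0R)),
\]
in which $\ord_q\nu(R)$ runs up to the degree of the polynomial. The quadratic Gauss sum $G_S(R)$ is either $0$ or a root of unity times $\nu(2S\otimes R)^{-1/2}$. Comparison of elementary divisors gives $\nu(2S\otimes R)\le\nu(R)^m$, with strict inequality if $q\mid d(S)$ and $R\ne0$. So under our assumption each term with $R\ne0$ is $\sqrt q$ times an algebraic integer. Hence $A_q(S,T_0;q^a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Assume (c). The ranks $r\le m$ are covered by Theorem \ref{th.low}. Let $m<r\le n$. If $r<n$, or if $n-m$ is odd, then $Z_r$ has a simple pole at $0$ by (i) and Lemma \ref{lem.bounded} (3). If $r=n=m+2i$, let $\kappa$ be the order of $L_p(1+2i-2s,\omega^{-2i})$ at $0$. Then $Z_r$ has order $\kappa-1$ by (i), and each $Y_T$ has order at least $\kappa$ by (ii). In both cases $W_TY_T/Z_r$ is a bounded family vanishing at $0$. By Proposition \ref{prop.FC}, this proves (a). The estimate at the end of the theorem follows from boundedness in every rank, because $[k_j]\ge\ord_p(s_j)$.

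Clearly (a) implies (b). Assume (b), and let $F$ be the limit. By Theorem \ref{th.low} we have $\Phi^{n-1}F=\Theta_p^{(1)}(S)\ne0$, so $F$ has weight $m/2$. A Siegel modular form of degree $r$ and weight less than $r/2$ is singular, by the theorem of Resnikoff and Freitag \cite{Fr}. Applying this to $\Phi^{n-r}F$, we see that $a(E_{k_j}(S),T)\to0$ whenever $T\in\Lambda_r^+$ and $m<r\le n$. For $T$ as in Proposition \ref{prop.nonvanishing}, this means that $Y_T/Z_r$ vanishes at $0$.

Let $b$ be odd with $3\le b\le n-m$, and take $r=m+b$. Then $Y_T=1$, so $Z_r$ has a pole at $0$, and Lemma \ref{lem.bounded} (3) gives $\zeta_p(b)\ne0$. This is (i). If $n-m$ is even and positive, take $r=n$ and $\phi_T=\chi$. As $Z_n$ has order $\kappa-1$, the function $Y_T$ has order at least $\kappa$. This is (ii).
\end{proof}

\section{Applications}

We count $2$ as a regular prime. If $p$ is regular, then $\zeta_p(b)\ne0$ for all odd $b\geq 3$. This follows from the von Staudt--Clausen theorem when $p-1$ divides $b-1$, and from Kummer's congruence otherwise. For regular $p$, Theorem \ref{th.main} (a) therefore holds in every degree.

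\subsection{Expression by genus theta series}

Let $\rho$ be the Witt index of $S\otimes\QQ_p$. Let $S_0\in\calg(S)$ be maximal at $p$, and put $e=\ord_p\,d(S_0)$.

\begin{proposition}\label{prop.genera}
The set $\calg(S)$ consists of $\rho+1$ genera. They are represented by lattices $S_0,\dots,S_\rho$ such that $\cald((S_w)_p)$ has Witt index $w$. We have
\[
\Theta_p^{(n)}(S)=\sum_{w=0}^\rho c_w\,\gen^{(n)}(S_w)\Big/\sum_{w=0}^\rho c_w,
\]
where
\[
c_w=(-1)^wp^{w(w+e-1)}\binom\rho w_{\!p}\ \prod_{i=0}^{w-1}\frac{1+p^{m-e-\rho-1-i}}{1+p^{e+i}}.
\]
\end{proposition}

\begin{proof}
Put $L_0=(S_0)_p$. The space $L_0/pL_0^\#$ is non-degenerate, of dimension $m-e$ and Witt index $\rho$. The map $L\mapsto pL^\#/pL_0^\#$ is a bijection from the sublattices of finite index and of level dividing $p$ onto its isotropic subspaces. A subspace of dimension $w$ corresponds to $\cald(L)$ of dimension $e+2w$ and Witt index $w$. By Witt's theorem and Hensel's lemma, $O(L_0)$ permutes the subspaces of each dimension transitively. Since all maximal lattices are isometric, the first assertion follows.

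By \eqref{eq.count}, $L_0$ contains $\binom\rho w_{\!p}\prod_{i<w}(1+p^{m-e-\rho-1-i})$ lattices of type $w$, and each lattice of type $w$ lies in $\prod_{i<w}(1+p^{e+i})$ maximal ones. Counting pairs shows that the quotient of these numbers is the ratio of the masses of $S_w$ and $S_0$. Multiplying by $\mu(S_w)$ gives $c_w$.
\end{proof}

For a hyperbolic plane the same count gives $c_0+c_1=0$, which is why (A) excludes it. The case $\rho=0$ gives part (1) of the Corollary in the Introduction. It applies, for example, to the norm form of every Eichler order in every definite quaternion algebra over $\QQ$ ramified at $p$.

\subsection{Eisenstein series of level one}

\begin{corollary}\label{cor.levelone}
Let $p$ be any prime number and $k$ a positive integer. Let $\psi$ be a real character of conductor dividing $p$ with $\psi(-1)=(-1)^k$. Let $s_j$ be positive integers with $\omega^{s_j}=\psi$ and $s_j\to0$ in $\ZZ_p$. Then
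\[
\lim_{j\to\infty}E^{(n)}_{k+s_j}=\Bigl(\sum_L\frac{\mu(L)}{\#O(L)}\,\theta^{(n)}(L)\Bigr)\Big/\Bigl(\sum_L\frac{\mu(L)}{\#O(L)}\Bigr)
\]
if and only if $(\mathrm C_{n-2k})$ holds. Here $L$ runs over the classes in $\Lambda_{2k}^+$ of level dividing $p$ with $\chi_L=\psi$. In particular the identity holds if $n\le2k+1$ or if $p$ is regular.
\end{corollary}

\begin{proof}
Any two such lattices are isometric at all $q\ne p$. By Theorem \ref{th.main}, it is therefore enough to find one. Let $S^{(p)}$ be the norm form of a maximal order in the quaternion algebra ramified at $p$ and $\infty$. For trivial $\psi$ we take $k/2$ copies of $S^{(p)}$. Otherwise we add copies of $S^{(p)}$ to a positive definite lattice with $d(L)=p$. Such a lattice exists in rank $2$ if $p\equiv3\bmod4$, and in rank $4$ if $p\equiv1\bmod4$ \cite[Corollary 1.10.2]{Nik}.
\end{proof}

This is part (2) of the Corollary in the Introduction, and the case $k=2$, $\psi=1$ gives part (3). For $p>2k+1$, the coefficients in Corollary \ref{cor.levelone} were computed in \cite[Theorem 3.8]{BK1} as limits of primitive Fourier coefficients.

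\subsection{Numerical examples}

\noindent\textbf{Case $\boldsymbol{p=2}$.}
For $k=2$ the only class is the root lattice $D_4$, so $\lim_jE^{(n)}_{2+2^j}=\theta^{(n)}(D_4)$ for all $n$. For $k=4$ we have $\rho=4$ and $e=0$, and each genus has one class. Put $T_1=(1)$ and $T_2=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$.
\[
\begin{array}{c|ccccc}
S_w&E_8&D_8&D_4\bot D_4&\sqrt2D_8^\#&\sqrt2E_8\\ \hline
2c_w&2&-135&2100&-8640&8192\\
a(\theta(S_w),T_1)&240&112&48&16&0\\
a(\theta(S_w),T_2)&13440&2688&384&0&0
\end{array}
\]
Since $\sum 2c_w=1519$, the coefficients of $\Theta_2(E_8)$ at $T_1$ and $T_2$ are $-240/7$ and $9600/31$. On the Eisenstein side, with $l=4+2^j$, we find the same values:
\[
\frac2{\zeta(1-l)}\longrightarrow\frac{240}{1-2^3},\qquad
\frac{2L(2-l,\chi_{-3})}{\zeta(1-l)\zeta(3-2l)}\longrightarrow\frac{13440\,(1+2^2)}{(1-2^3)(1-2^5)}.
\]
Here $\chi_D$ denotes the quadratic character of discriminant $D$.

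\medskip
\noindent\textbf{Case $\boldsymbol{m=3}$.}
Let $p=3$, and let $S$ be the form $x^2+xy+y^2+z^2$. It has level $12$, is anisotropic over $\QQ_3$, and is alone in its genus. We can take $M=E_8\bot(1)$. For every $n$, the series $\theta^{(n)}(S)$ is then the $3$-adic limit of Eisenstein series of level $4$ and weight $3/2+3^j$. For $T=(2)$ and $s=3^j$, formula \eqref{eq.FC} gives
\[
a(E_{3/2+s}(S),T)=\frac{L(-s,\chi_8)}{\zeta(-1-2s)}\longrightarrow\frac{L(0,\chi_{-24})}{(1-3)\zeta(-1)}=12,
\]
and $S$ represents $2$ in exactly $12$ ways.

\end{document}
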